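# A Short Proof of Asynchronous Consensus With Switching Topology and Time-Varying Delays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xiao and Wang proved that continuous-time agents which sample delayed states of their neighbors on independent clocks reach consensus, provided that the communication graph accumulated over every interval of some fixed length contains a spanning tree. This paper gives a short, self-contained proof of their theorem. We enclose the states in an interval, multiply the distances of all agents to its two endpoints, and examine the system at a time when this product is nearly maximal. One telescoping inequality along a path then confines all states to a smaller interval. The argument uses a single spanning tree for each contraction. It needs no augmented state, no products of stochastic matrices, no limit trajectories, and no induction over sets of agents. It also yields an explicit exponential rate.

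## 1. Introduction

A basic task in the coordination of multi-agent systems is to make a group of agents agree on a common value through local exchanges alone. The usual method is repeated averaging, which goes back to DeGroot [1] in statistics and to Tsitsiklis, Bertsekas and Athans [2] in distributed computation. Its behavior under switching topology was analyzed by Jadbabaie, Lin and Morse [3], Olfati-Saber and Murray [4], and Ren and Beard [5], among others.

Xiao and Wang [6] studied a continuous-time protocol that faces three difficulties at once:

1. the topology switches, and no agent need remain a root;
2. messages arrive with unknown, time-varying delays;
3. each agent reads its neighbors only at discrete times set by its own clock.

Their main theorem states that a spanning tree in the union graph over every interval of some fixed length is enough for consensus. Their proof merges all update and sampling times, passes to an augmented discrete-time system, builds a compact family of products of stochastic matrices, and applies the theory of Wolfowitz [7].

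Several other approaches are closely related. Blondel et al. [8], in discrete time, and Moreau [9], in continuous time with a fixed root, follow the influence of one agent as it spreads through successive intervals. Changing roots can be handled by composing graphs [10]. In particular, after $n-1$ rooted steps any two of the $n$ agents have a common ancestor [11]. Bentaibi et al. [12] treat systems without delays by passing to limit trajectories.

The closest work is that of Proskurnikov and Calafiore [13]. Their Theorem 1 is more general than the sufficiency part of the theorem of [6], and implies it when a held sample is regarded as a delayed signal. It contracts the spread of the states once per $2(n-1)$ connectivity intervals. Its precursor [14], for strongly connected unions, argues by induction on the ordered states.

The direct arguments have two stages. One first bounds what happens across an edge during one interval. One then carries that bound through many intervals, keeping track of the agents reached while the tree and its root change. We keep the first stage, which is standard (Lemmas 1 and 2; compare [9,13,14]), and replace the second by one inequality. The product of the agents' distances to the ends of an enclosing interval is bounded, so at some time it fails to double over the next step. At that time the distance of every agent to each end is already at least a fixed fraction of the root's.

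Two further ingredients are borrowed. The negative logarithm of the product is a sum of convex functions of the states, and such sums are classical Lyapunov functions for balanced networks without delays [15], [9, Proposition 1]. Here the product is not monotone, and only its boundedness is used. Shrinking an interval by comparing the distances to both of its ends is the familiar passage from a Harnack inequality to decay of oscillation [16]. To our knowledge, the choice of time and the telescoping estimate (4) are new in this setting. No cited result is used in the proofs.

Section 2 fixes the notation and Section 3 describes the system. Section 4 states the results, and Section 5 contains the convergence proof. Section 6 gives an example, and Section 7 concludes.

## 2. Preliminaries

Let $\mathcal I_n=\{1,\dots,n\}$ and $\mathbf 1=[1,\dots,1]^T$. Inequalities between vectors are entrywise. All graphs are directed and have vertex set $\mathcal I_n$. An edge $(j,i)$ carries information from $j$ to $i$.

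A *path* is a sequence of distinct vertices $i_0,\dots,i_l$, $l\ge0$, in which every $(i_{q-1},i_q)$ is an edge. We then say that $i_0$ *reaches* $i_l$. A graph *contains a spanning tree* if some vertex, called a *root*, reaches every vertex. For a nonnegative matrix $A=[a_{ij}]$, the graph $\mathcal G(A)$ has the edge $(j,i)$ exactly when $a_{ij}>0$.

## 3. Problem Formulation

### 3.1 The Model

The model is that of [6]. Agent $i\in\mathcal I_n$ has a state $x_i(t)\in\mathbb R$ and update times $0=t_0^i<t_1^i<\cdots$. The channels available at time $t$ form the graph $\mathcal G(\mathcal A(t))$, where $\mathcal A(t)=[a_{ij}(t)]$ is nonnegative.

At time $t_k^i$, agent $i$ hears from a set $\mathcal N_k^i\subset\{j\ne i: a_{ij}(t_k^i)>0\}$. The message from $j$ has delay $\tau_{ij}^k$. For $t\in[t_k^i,t_{k+1}^i)$,

$$
\dot x_i(t)=\sum_{j\in\mathcal N_k^i}w_{ij}^k\bigl(x_j(t_k^i-\tau_{ij}^k)-x_i(t)\bigr),
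\qquad
w_{ij}^k=\frac{a_{ij}(t_k^i)}{\sum_{l\in\mathcal N_k^i}a_{il}(t_k^i)}, \tag{1}
$$

where an empty sum is zero. The standing assumptions of [6] are:

- **(A1)** $0<\check\tau\le t_{k+1}^i-t_k^i\le\hat\tau$ for all $i,k$;
- **(A2)** $0\le\tau_{ij}^k\le\tau_d$ for all $i,k$ and $j\in\mathcal N_k^i$;
- **(A3)** every nonzero $a_{ij}(t)$ lies in a fixed interval $[\check a,\hat a]$ with $\check a>0$.

Any initial function on $[-\tau_d,0]$ determines a unique solution continuous on $[0,\infty)$, obtained by stepping through the update times. The system *solves a consensus problem* if, for every initial function, all $x_i(t)$ converge to one common limit.

Put
$$
h=\hat\tau+\tau_d,\qquad \alpha=\frac{\check a}{n\hat a},
$$
so that $w_{ij}^k\ge\alpha$ for $j\in\mathcal N_k^i$. We write (1) as

$$
\dot x_i(t)=\xi_i(t)-x_i(t). \tag{2}
$$

On $[t_k^i,t_{k+1}^i)$ the *target* $\xi_i(t)$ is the constant $\sum_{j\in\mathcal N_k^i}w_{ij}^k\,x_j(t_k^i-\tau_{ij}^k)$, or $x_i(t_k^i)$ if $\mathcal N_k^i$ is empty. In both cases $\xi_i(t)$ is a convex combination of states at times in $[t-h,t]$.

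If $x$ solves (1), then so do $x-m\mathbf 1$ and $M\mathbf 1-x$ for any constants $m$ and $M$.

### 3.2 Communication Topology

Following [6], let $\mathcal G^0(t)$ record the messages in use at time $t$. For $t\in[t_k^i,t_{k+1}^i)$, its edges into $i$ are the pairs $(j,i)$ with $j\in\mathcal N_k^i$. The *union* of $\mathcal G^0$ across an interval consists of the edges present at some time in that interval.

## 4. Convergence Results

**Theorem 1** (Xiao and Wang [6, Theorem 3]). *Assume (A1)–(A3).*

*(i) Suppose that, for some $T\ge0$, the union of $\mathcal G^0$ across $[t,t+T]$ contains a spanning tree for every $t\ge0$. Then system (1) solves a consensus problem.*

*(ii) If $\mathcal G(\mathcal A(t))$ does not depend on $t$ and system (1) solves a consensus problem, then this graph contains a spanning tree.*

Part (i) is proved in Section 5. Part (ii) follows from the usual argument, given here for completeness.

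*Proof of (ii).* Suppose that there is no spanning tree. Choose a vertex $r$ that reaches as many vertices as possible, and a vertex $p$ that it does not reach. Let $S_r$ and $S_p$ be the sets of vertices that reach $r$ and $p$, respectively. They are disjoint, since a common vertex would reach $p$ as well as everything that $r$ reaches.

No edge enters either set from outside, so each set evolves on its own. Take the initial function equal to $0$ on $S_r$ and $1$ elsewhere. Then $x_r\equiv0$ and $x_p\equiv1$, so consensus fails. ∎

**Remark 1.** Synchronous updates and zero delays are special cases. So is the most-recent-data strategy of [6], because replacing a sample by a fresher one only shortens its delay.

The proof of (i) uses the constants

$$
L=T+2h,\qquad c=e^{-L}\min\{1,\alpha\check\tau\},\qquad \eta=\tfrac12c^{2n+1}\in(0,1).
$$

It also gives the following rate, which is not needed for Theorem 1. For $t\ge h$, let $\Delta(t)$ be the length of the smallest interval containing all states during $[t-h,t]$.

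**Proposition 1.** *Under the hypotheses of Theorem 1(i), let $N=\lceil n\log_2(4/\eta)\rceil$. Then $\Delta(t+NL)\le(1-\eta/2)\,\Delta(t)$ for all $t\ge h$.*

## 5. Technical Proof

**Lemma 1.** *Let $s\ge h$. If all states lie in a closed interval $J$ during $[s-h,s]$, then they lie in $J$ at all later times.*

*Proof.* Let $t'$ be the supremum of the times up to which the states remain in $J$, and suppose that it is finite. By continuity every $x_i(t')$ lies in $J$. So does every $\xi_i(t')$, being a convex combination of states at times in $[t'-h,t']$. Until its next update, $x_i$ moves monotonically from $x_i(t')$ toward $\xi_i(t')$. Hence all states stay in $J$ for some time beyond $t'$, a contradiction. ∎

Write $\mathcal G_s$ for the union of $\mathcal G^0$ across $[s+h,s+h+T]$.

**Lemma 2.** *Let $s\ge h$, and let $y$ be a solution of (1) that is nonnegative on $[s-h,\infty)$. Then*

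*(a) $y_i(t)\ge c\,y_i(s)$ for every $i$ and every $t\in[s,s+L]$;*

*(b) $y_i(s+L)\ge c\,y_j(s)$ for every edge $(j,i)$ of $\mathcal G_s$.*

*Proof.* Let $\xi_i$ be the targets of $y$. By (2), for $t\ge s$,

$$
\frac{d}{dt}\bigl(e^ty_i(t)\bigr)=e^t\xi_i(t)\ge0. \tag{3}
$$

Thus every $e^ty_i(t)$ is nondecreasing on $[s,\infty)$, which gives (a).

For (b), there is a $k$ such that $j\in\mathcal N_k^i$ and $[t_k^i,t_{k+1}^i)$ meets $[s+h,s+h+T]$. By (A1) and (A2), the sampling time $\sigma=t_k^i-\tau_{ij}^k$ satisfies $s\le\sigma\le t_k^i<t_{k+1}^i\le s+L$. On $[t_k^i,t_{k+1}^i)$, which has length at least $\check\tau$, we have
$$
e^t\xi_i(t)\ge\alpha e^{\sigma}y_j(\sigma)\ge\alpha e^sy_j(s).
$$
Integrating (3) over $[s,s+L]$ gives $e^{s+L}y_i(s+L)\ge\alpha\check\tau e^sy_j(s)$. ∎

*Proof of Theorem 1(i).* By Lemma 1 with $s=h$, the solution $x$ is bounded. Let
$$
m_*=\liminf_{t\to\infty}\min_i x_i(t),\qquad M_*=\limsup_{t\to\infty}\max_i x_i(t).
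$$
We must show that $m_*=M_*$. Take any $m<m_*$ and $M>M_*$. The solutions $u=x-m\mathbf 1$ and $v=M\mathbf 1-x$ are positive on $[t_*-h,\infty)$ for some $t_*\ge h$. The product
$$
P(t)=\prod_{i=1}^n u_i(t)\,v_i(t)
$$
is positive and bounded on $[t_*,\infty)$. Choose $s\ge t_*$ at which $P$ is at least half of its supremum there, so that $P(s+L)\le2P(s)$.

Let $r$ be a root of $\mathcal G_s$. For any agent $p$, take a path $r=i_0,\dots,i_l=p$ in $\mathcal G_s$. Among the $2n$ factors of $P(s+L)$, bound $u_{i_1},\dots,u_{i_l}$ by Lemma 2(b), using the preceding vertex of the path. Bound all the other factors by Lemma 2(a). This gives

$$
2\;\ge\;\frac{P(s+L)}{P(s)}\;\ge\;c^{2n}\prod_{q=1}^{l}\frac{u_{i_{q-1}}(s)}{u_{i_q}(s)}\;=\;c^{2n}\,\frac{u_r(s)}{u_p(s)}. \tag{4}
$$

By (4) and Lemma 2(a), $u_p(t)\ge\eta\,u_r(s)$ for all $t\in[s,s+L]$. Since $P$ is symmetric in $u$ and $v$, also $v_p(t)\ge\eta\,v_r(s)$. Hence all states lie in

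$$
J=\bigl[\,m+\eta\,u_r(s),\ M-\eta\,v_r(s)\,\bigr] \tag{5}
$$

during $[s,s+L]$. As $L\ge h$, they stay there forever by Lemma 1.

Because $u_r+v_r=M-m$, the length of $J$ is $(1-\eta)(M-m)$. Therefore
$$
M_*-m_*\le(1-\eta)(M-m).
$$
The constant $\eta$ does not depend on $m$ or $M$. Letting $m\uparrow m_*$ and $M\downarrow M_*$ gives $M_*=m_*$. ∎

This completes the proof of Theorem 1. For the rate, it remains to bound the wait for a suitable time $s$.

*Proof of Proposition 1.* By Lemma 1, $\Delta$ is nonincreasing, so we may assume $d=\Delta(t)>0$. From time $t-h$ on, all states lie in an interval $[a,a+d]$. Define $u$, $v$ and $P$ as above, with $m=a-\eta d/4$ and $M=a+d+\eta d/4$.

From that time on $\eta d^2/4\le u_iv_i\le d^2$, so $P(t+NL)/P(t)\le(4/\eta)^n\le2^N$. Hence $P(s+L)\le2P(s)$ for some $s\in\{t,t+L,\dots,t+(N-1)L\}$. Together with the positivity of $u$ and $v$, this is all that was used to obtain (5). Therefore
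$$
\Delta(t+NL)\le\Delta(s+L)\le(1-\eta)(1+\eta/2)\,d\le(1-\eta/2)\,d. \qquad ∎
$$

## 6. Example

An exactly solvable case shows why the time $s$ has to be chosen.

**Example 1.** Let $n=2$, with no delays and $x(0)=[0,1]^T$. Agent 1 hears nobody, and agent 2 hears agent 1 at every update. The root is agent 1, and $x_1\equiv0$, $x_2(t)=e^{-t}$. With $m=-\varepsilon$ and $M=1+\varepsilon$, where $\varepsilon>0$,
$$
P(t)=\varepsilon(1+\varepsilon)\,(e^{-t}+\varepsilon)\,(1+\varepsilon-e^{-t}).
$$
This function increases until $t=\ln2$ and decreases afterwards, so it is not a Lyapunov function.

At $t=0$ the ratio $v_1/v_2=(1+\varepsilon)/\varepsilon$ is unbounded as $\varepsilon\to0$. A uniform comparison with the root therefore cannot hold at all times. At the maximum $t=\ln2$, however, $u_1/u_2\le1$ and $v_1/v_2\le2$ for every $\varepsilon$.

## 7. Conclusion

We proved the asynchronous consensus theorem of Xiao and Wang under its original assumptions, from two elementary estimates and one telescoping inequality. Sampling, asynchrony and delays enter only through the two estimates. Changes of the tree and its root need no separate treatment, because each contraction is read off from a single union graph, at a time when the product of the distances to the two endpoints fails to double.
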